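# A short proof of robust exponential mixing for singular-hyperbolic attracting sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo and Trindade proved that, on an open set of $C^2$ vector fields with singular-hyperbolic attracting sets, every physical measure mixes exponentially. We give a short proof which uses no global Poincaré map, no inducing and no Dolgopyat estimate, and makes no local analysis near the equilibria. The time-$T$ map is replaced by a Markov chain in the plane. One application of the Cauchy–Schwarz inequality gives a criterion for quasi-compactness of this chain. An entropy argument shows that the criterion can fail only if infinitely many closed orbits have commensurable periods.

## 1. Introduction

### Definitions

Let $M$ be a closed Riemannian manifold of dimension $d\ge3$. Let $\mathfrak X^2(M)$ be the space of $C^2$ vector fields, and write $X_t$ for the flow of $X$.

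A *trapping region* is an open set $U$ with smooth boundary along which $X$ points strictly inward. Its *attracting set* is $\Lambda=\bigcap_{t\ge0}X_t(\overline U)$. Every attracting set has such a region, namely a sublevel set of a smooth Lyapunov function.

The set $\Lambda$ is *singular-hyperbolic* if its equilibria are hyperbolic and there is a continuous invariant splitting $T_\Lambda M=E^s\oplus E^{cu}$, with $\dim E^{cu}=2$, such that for some $t>0$, everywhere on $\Lambda$,
$$\|DX_t|E^s\|<1,\qquad \|DX_t|E^s\|\,\|(DX_t|E^{cu})^{-1}\|<1,\qquad |\det (DX_t|E^{cu})|>1 .$$
It is *bunched* if moreover, for some $t>0$, everywhere on $\Lambda$,
$$\|DX_t|E^s\|\,\|(DX_t|E^{cu})^{-1}\|\,\|DX_t|E^{cu}\|<1. \tag{B}$$
It is *non-trivial* if it contains a regular orbit and a *Lorenz-like* equilibrium, one whose eigenvalues on $E^{cu}$ satisfy $-\lambda^u<\lambda^s<0<\lambda^u$.

Let $\mathcal B(U)\subset\mathfrak X^2(M)$ be the set of fields for which $U$ is a trapping region with a bunched singular-hyperbolic attracting set. This set is open, because dominated splittings persist and vary continuously. We assume nothing about transitivity or about the number and type of the equilibria.

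The *basin* $B(\mu)$ of an invariant probability measure $\mu$ is the set of points whose forward time averages converge weakly to $\mu$. The measure is *physical* if its basin has positive volume. We write $\|\cdot\|_\eta$ for the $\eta$-Hölder norm.

### Known results

Araújo and Varandas [AV] found open sets of exponentially mixing geometric Lorenz attractors. Araújo and Melbourne [AM1, AM2] proved exponential mixing for the classical Lorenz attractor. Without bunching, they proved superpolynomial mixing on an open and dense set [AM3].

Araújo and Trindade [AT, Theorem A] extended robust exponential mixing to attracting sets with several equilibria and several physical measures, in every dimension. Their open set is dense among the "strongly dissipative" fields, and is reached by a small time change [AT, §5.1]. Strong dissipativity gives (B) with the last factor raised to a power $q>1$ [AT, §2.3], so it implies (B). The later preprint [A] announces a $C^1$-dense version without dissipativity, again through suspension semiflows. We neither use nor reprove that extension.

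These proofs of exponential mixing follow a common route. In [AT] it consists of:

1. a global Poincaré map [APPV], with a linearization near the equilibria;
2. exponentially slow recurrence to the discontinuities of that map [AST];
3. a Young tower with exponential tails, controlled under perturbation;
4. Dolgopyat's cancellation estimate [D, AM1] and a Laplace transform argument;
5. regularity estimates that carry the result back to the flow.

### Results

**Theorem 1.** *For every $U$ there is an open and dense subset $\mathcal U$ of $\mathcal B(U)$ with the following properties.*

**(a)** *If $X\in\mathcal B(U)\setminus\mathcal U$, then $\Lambda$ contains infinitely many closed orbits with pairwise commensurable periods. For every $X\in\mathcal B(U)$ there are functions $\rho$, arbitrarily $C^\infty$-close to $1$, with $X/\rho\in\mathcal U$.*

**(b)** *If $X\in\mathcal U$, then $\Lambda$ supports finitely many physical measures $\mu_1,\dots,\mu_k$. They are ergodic, and their basins cover almost all of $U$. There are $C,c>0$ such that for all $i$, all $\eta\in(0,1]$, all $\varphi,\psi\in C^\eta(M)$ and all $t\ge0$,*
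$$\Big|\int(\varphi\circ X_t)\,\psi\,d\mu_i-\mu_i(\varphi)\mu_i(\psi)\Big|\le Ce^{-c\eta t}\|\varphi\|_\eta\|\psi\|_\eta, \tag{1}$$
$$\Big|\int_U(\varphi\circ X_t)\,\psi\,d\mathrm{Leb}-\sum_j\mu_j(\varphi)\int_{U\cap B(\mu_j)}\psi\,d\mathrm{Leb}\Big|\le Ce^{-c\eta t}\|\varphi\|_\eta\|\psi\|_\eta. \tag{2}$$

**Corollary 2** (Theorem A of [AT]). *On every closed manifold of dimension at least $3$ there is a nonempty open set of $C^2$ vector fields, each of which has a non-trivial connected singular-hyperbolic attracting set whose physical measures all satisfy (1).*

The statement in [AT] chooses the rate before $\eta$, but the proof there gives a rate of order $\eta$, as in (1). This is unavoidable. With a rate independent of $\eta$, taking $\psi=\varphi\circ X_t$, then $\eta\to0$, then $t\to\infty$ would force $\mu_i$ to be a Dirac mass. Estimate (2) is Corollary B of [AT], with the limit written in the form that is needed when $k>1$.

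### What is new

The main novelty is the proof, which dispenses with all five steps above. The closed-orbit criterion in (a) also appears to be new. We use no lemma of [AT], no previous theorem on mixing of flows, and not even the existence of physical measures. Apart from textbook ergodic theory and one example, the inputs are the three general facts of Section 2.

Several ideas are borrowed.

- The quantity $\Theta_n$ below, and the Cauchy–Schwarz argument that exploits it, adapt Tsujii's *virtual expansion* [T2]; see also [T1] for semiflows and [DD] for random maps. Tsujii treats $C^\infty$ coverings with pseudodifferential operators. Our maps have low regularity, and we give an elementary proof.
- Local projections along a regular stable foliation were used in a related way by Bortolotti [Bo].
- Section 6 combines Misiurewicz's proof of the variational principle [Mi] with the idea of Ledrappier's invariance principle [L].
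- Perturbation by time changes is used in [AV, AT], and generic incommensurability of periods in [AAB].

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

## 2. Three standard facts

**(F1) The stable foliation** ([HPS]; [AM2, Theorems 4.2, 4.12 and Remark 4.13]). *If $X\in\mathcal B(U)$, then $E^s$ extends to an invariant $C^1$ bundle near $\overline U$. It is tangent to a $C^1$ foliation, and $\|DX_t|E^s\|\le Ce^{-ct}$ on $\overline U$ for $t\ge 0$.*

The references construct the bundle near $\Lambda$, and one pulls it back by the flow. The bundle is the fixed point of the graph transform. By (B), its derivative is the fixed point of a second contraction, whose coefficients depend continuously on $E^s$ and on the $2$-jet of $X_t$. Fixed points of contractions depend continuously on parameters. Hence $E^s$ depends continuously, in the $C^1$ topology, on $X\in\mathfrak X^2(M)$.

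**(F2) Entropy and unstable manifolds** ([R]; [BP]; [LY, Theorem A and Corollary 6.1.4]). *Let $\mu$ be an ergodic measure of a $C^2$ diffeomorphism $f$ of $M$. Suppose it has exactly one positive Lyapunov exponent $\lambda$, with one-dimensional Oseledets space $E^u$.*

- *For almost every $y$, the points whose backward orbits approach that of $y$ exponentially fast form an immersed $C^1$ curve $W^u(y)$, tangent at $y$ to $E^u(y)$.*
- *On compact sets $Q$ of measure arbitrarily close to $1$ there are open arcs $\gamma(y)\subset W^u(y)$ through $y$, depending $C^1$-continuously on $y\in Q$, such that the length of $f^{-n}\gamma(y)$ tends to $0$ uniformly.*
- *We have $h_\mu(f)\le\lambda$. If equality holds, the conditional measures of $\mu$ on the curves $W^u$ are equivalent to arc length. In that case a set of full measure contains almost every point of $W^u(y)$, for almost every $y$.*

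**(F3) Quasi-compact Markov operators** ([ITM], [LLY]). *Let $L$ be a Markov operator on $L^1(K)$ which is bounded on a Banach space $\mathcal H$ that embeds densely and compactly in $L^1(K)$. Suppose that $\|L^nu\|_{\mathcal H}\le\theta\|u\|_{\mathcal H}+C\|u\|_{L^1}$ for some $n$ and some $\theta<1$. Then there are $r\ge1$, finitely many probability densities $v_i$ that are stationary and ergodic for $L^r$, and bounded functionals $c_i$ on $L^1$, such that*
$$\Big\|L^{rm}u-\sum_ic_i(u)v_i\Big\|_{L^1}\le Ce^{-cm}\|u\|_{\mathcal H}.$$

Fix $X\in\mathcal B(U)$. Let $d^s$ be the distance along stable leaves in $U$. Let $A_t$ be the cocycle induced by $DX_t$ on the two-dimensional bundle $N=TU/E^s$, and put $J_t=|\det A_t|$. This function is $C^1$ and grows exponentially on $\Lambda$.

## 3. A Markov chain in the plane

The space of stable leaves need not be a surface. Instead of forming it, we flow for a time $T$ and then slide along the stable leaf to a *randomly chosen* local transversal.

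### Construction

In suitable smooth coordinates $(x,z)\in\mathbb R^2\times\mathbb R^{d-2}$ near a point of $\Lambda$, the stable plaques are graphs $z\mapsto(H_z(x),z)$ over a small ball. Here $H$ is $C^1$ and $H_0=\mathrm{id}$. A *box* $V\Subset U$ is the union of the plaques through a small open disc $D\subset\{z=0\}$. We require the plaques to have $d^s$-diameter less than $1$. Let $\pi:V\to D$ be the projection along plaques.

Cover $\Lambda$ by finitely many boxes $\pi_j:V_j\to D_j$, and make the following choices in order.

1. Take nonnegative $\beta_j\in C_c^\infty(V_j)$ with $\sum\beta_j^2=1$ on an open neighbourhood $U'$ of $\Lambda$. Take closed discs $K_j\subset D_j$ whose interiors contain $\pi_j(\operatorname{supp}\beta_j)$.
2. Take $\delta\in(0,1)$ so small that the closed $2\delta$-neighbourhood of $\operatorname{supp}\beta_j$ lies in $V_j$ for every $j$.
3. Take $T$ so large that $f=X_T$ satisfies $f(\overline U)\subset U'$, and $\|Df|E^s\|<\delta/2$ on $\overline U$. Put $A=A_T$ and $J=J_T$.

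Identify $D=\bigsqcup D_j$ with a union of disjoint discs in $\mathbb R^2$, and put $K=\bigsqcup K_j$. We still regard points of $D$ as points of $M$ when applying the flow.

Each $\pi_j\circ f$ is a local $C^1$ diffeomorphism on $D\cap f^{-1}V_j$. To get injective maps, take finitely many nonnegative $\kappa_l\in C^\infty_c(D)$ with $\sum\kappa_l^2\le1$ and with equality on $K$. For each *letter* $a=(l,j)$ put
$$g_a=\pi_j\circ f,\qquad q_a=\kappa_l\cdot(\beta_j\circ f),\qquad p_a=q_a^2 .$$
We take the supports of the $\kappa_l$ so small that $g_a$ is a diffeomorphism on a neighbourhood of $\operatorname{supp}\kappa_l\cap f^{-1}\operatorname{supp}\beta_j$, and we restrict $g_a$ to that neighbourhood. Then $\sum p_a\le1$, with equality on $K$, and $g_a(\operatorname{supp}q_a)\subset K$.

The chain moves from $x\in K$ to $g_a(x)$ with probability $p_a(x)$. It acts on densities by the Markov operator
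$$Lu=\sum_a(g_a)_*(p_au),\qquad\text{where } g_*u=\frac{u}{|\det Dg|}\circ g^{-1}.$$
For a word $w=a_0\dots a_{n-1}$ let $g_w=g_{a_{n-1}}\circ\dots\circ g_{a_0}$ and $q_w=\prod_k q_{a_k}\circ g_{a_0\dots a_{k-1}}$. The function $q_w$ is $C^1$, with compact support in the domain of $g_w$, and $L^nu=\sum_{|w|=n}(g_w)_*(q_w^2u)$.

### Shadowing

A *path* is a sequence $(x_k,a_k)$ with $x_k\in\operatorname{supp}q_{a_k}$ and $x_{k+1}=g_{a_k}x_k$. Along a path $d^s(x_{k+1},fx_k)\le1$. By induction,
$$d^s(x_0,y)\le2\quad\Longrightarrow\quad d^s(x_n,f^ny)\le2\ \text{ for all }n\ge0. \tag{3}$$

For a two-sided path, $d^s(f^{m+1}x_{k-m-1},f^mx_{k-m})\le(\delta/2)^m$. Hence $y_k=\lim_m f^mx_{k-m}$ exists and lies in $\Lambda$. If $j_k$ denotes the box index of $a_{k-1}$, then
$$y_{k+1}=fy_k,\qquad d^s(y_k,fx_{k-1})<\delta,\qquad x_k=\pi_{j_k}y_k . \tag{4}$$
The last identity follows from the choice of $\delta$. For the same reason $g_{a_k}\circ\pi_{j_k}=\pi_{j_{k+1}}\circ f$ near $y_k$. Thus the maps $P_k=D\pi_{j_k}(y_k):N_{y_k}\to\mathbb R^2$ satisfy
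$$Dg_{a_k}(x_k)=P_{k+1}A(y_k)P_k^{-1},\qquad \|P_k^{\pm1}\|\le C. \tag{5}$$

### Hölder Jacobians

By invariance of the foliation, the holonomy $N_y\to N_{\pi_jy}$ has Jacobian
$$\exp\sum_{n\ge0}\big(\log J(f^ny)-\log J(f^n\pi_jy)\big).$$
The $n$th term is $O(2^{-n})$ and has Lipschitz constant $O(\|Df\|_\infty^n)$. So the Jacobian is $\alpha$-Hölder, where we fix $\alpha\in(0,1)$ with $\|Df\|_\infty^\alpha<2^{1-\alpha}$.

It follows that $|\det Dg_w|$ is locally $\alpha$-Hölder. Also, for $\psi\in C^1_c(U')$, let $R\psi$ be the density of $\sum_j(\pi_j)_*(\beta_j^2\psi\,\mathrm{Leb})$. It is supported in $K$. On $D_j$ it equals $\int(\beta_j^2\psi\vartheta)(H_z(x),z)\,|\det DH_z(x)|\,dz$, where $\vartheta$ is the smooth density of the volume. Therefore
$$\|R\psi\|_\alpha\le C\|\psi\|_{C^1}. \tag{6}$$

### The set $\mathcal U$

For $0<s<\alpha$ put
$$\Theta_n=\sup_{x\in \mathbb R^2,\ |\xi|=1}\ \sum_{|w|=n}\frac{q_w^2}{|\det Dg_w|\;|Dg_w^{\mathsf T}\xi|^{2s}}\,(g_w^{-1}x),$$
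where a term is $0$ if $g_w^{-1}x$ is undefined.

**Definition.** $\mathcal U$ is the set of $X\in\mathcal B(U)$ such that $\Theta_n<1$ for some chain as above, some $s\in(0,\alpha)$ and some $n\ge1$.

*The set $\mathcal U$ is open.* For a field near $X$, keep $D_j,K_j,\beta_j,\kappa_l,\delta,T,\alpha,s$ and $n$. By (F1), the projections $\pi_j$ change little in the $C^1$ topology, and hence so do $g_a$ and $q_a$. All requirements of the construction persist, and $\Theta_n$ changes little.

## 4. The Lasota–Yorke inequality

For a scalar- or vector-valued function $u$ on $\mathbb R^2$ let
$$[u]^2=\int|\xi|^{2s}|\hat u(\xi)|^2\,d\xi=c_s\iint\frac{|u(x)-u(x')|^2}{|x-x'|^{2+2s}}\,dx\,dx'.$$
Let $\mathcal H$ be the Sobolev space of $u\in L^2(\mathbb R^2)$ supported in $K$ with $[u]<\infty$, normed by $[\,\cdot\,]$. It embeds densely and compactly in $L^1(K)$. Since $s<\alpha$, (6) gives $[R\psi]\le C\|\psi\|_{C^1}$.

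**Proposition 3.** *For every $n$ and every $\theta>\sqrt{\Theta_n}$ there is $C$ such that $[L^nu]\le\theta[u]+C\|u\|_{L^1}$ for all $u\in\mathcal H$.*

*Proof.* We use three elementary inequalities.

(i) If $b$ is a bounded $\alpha$-Hölder matrix-valued function, then $[bu]\le\sup\|b\|\,[u]+C_b\|u\|_{L^2}$. Indeed,
$$(bu)(x)-(bu)(x')=b(x)\big(u(x)-u(x')\big)+\big(b(x)-b(x')\big)u(x'),$$
and $\int\|b(x)-b(x')\|^2|x-x'|^{-2-2s}dx$ is bounded in $x'$ because $0<s<\alpha$.

(ii) If $\Psi$ is a diffeomorphism of $\mathbb R^2$ with $D\Psi=I+o(1)$ uniformly, then $[u\circ\Psi]\le(1+o(1))[u]$. This is a change of variables in the double integral.

(iii) For invertible affine maps $G_w$ and real numbers $c_w$,
$$\Big[\sum_wc_w(G_w)_*v_w\Big]^2\le\Big(\sup_{|\xi|=1}\sum_w\frac{c_w^2}{|\det DG_w|\,|DG_w^{\mathsf T}\xi|^{2s}}\Big)\sum_w[v_w]^2 .$$
Indeed, put $\xi_w=DG_w^{\mathsf T}\xi$. The Fourier transform of $(G_w)_*v_w$ at $\xi$ has modulus $|\hat v_w(\xi_w)|$. By Cauchy–Schwarz,
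$$|\xi|^{2s}\Big(\sum_w|c_w\hat v_w(\xi_w)|\Big)^2\le\sum_w\frac{c_w^2|\xi|^{2s}}{|\det DG_w|\,|\xi_w|^{2s}}\cdot\sum_w|\det DG_w|\,|\xi_w|^{2s}|\hat v_w(\xi_w)|^2 .$$
Integration in $\xi$ gives (iii).

We now localize in order to apply (iii). Fix $n$. Take finitely many smooth functions $\zeta_k$, supported in discs $\Delta_k$ of radius $\epsilon$ and centre $x_k$, with $\sum\zeta_k^2\le1$ and with equality on $K$. Below, $o(1)$ refers to $\epsilon\to0$ and is uniform in $k$ and in the finitely many words $w$. The constant $C$ may depend on $\epsilon$. We have
$$\zeta_kL^nu=\sum_w(g_w)_*(q_wu_{kw}),\qquad u_{kw}=(\zeta_k\circ g_w)\,q_w\,u .$$

Fix $k$. Only words for which $\Delta_k$ meets $g_w(\operatorname{supp}q_w)$ contribute. For these, and for small $\epsilon$, the inverse $g_w^{-1}$ is defined on the disc of radius $2\epsilon$ about $x_k$. Let $G_w$ be the affine approximation of $g_w$ at $g_w^{-1}x_k$, and let $c_w=q_w(g_w^{-1}x_k)$. A cutoff at scale $\epsilon$ gives a diffeomorphism $\Psi_w$ of $\mathbb R^2$ with $D\Psi_w=I+o(1)$, and an $\alpha$-Hölder function $b_w=c_w+o(1)$ on $\mathbb R^2$, such that on $\Delta_k$
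$$g_w^{-1}=\Psi_w\circ G_w^{-1},\qquad b_w=|\det DG_w|\,\frac{q_w}{|\det Dg_w|}\circ g_w^{-1}.$$
Then $(g_w)_*(q_wu_{kw})=b_w\,(G_w)_*(u_{kw}\circ\Psi_w)$. Apply (iii) to the constants $c_w$, (i) to the differences $b_w-c_w$, and (ii) to $\Psi_w$. This gives
$$[\zeta_kL^nu]\le\big(\sqrt{\Theta_n}+o(1)\big)\Big(\sum_w[u_{kw}]^2\Big)^{1/2}+C\|u\|_{L^2}.$$

Now $L^nu=\sum_k\zeta_k\cdot\zeta_kL^nu$ and $\sum_{k,w}(\zeta_k\circ g_w)^2q_w^2\le1$. So (i) gives both
$$[L^nu]\le\Big(\sum_k[\zeta_kL^nu]^2\Big)^{1/2}+C\|u\|_{L^2},\qquad\Big(\sum_{k,w}[u_{kw}]^2\Big)^{1/2}\le[u]+C\|u\|_{L^2}.$$
Together these yield $[L^nu]\le(\sqrt{\Theta_n}+o(1))[u]+C\|u\|_{L^2}$. Fix a small $\epsilon$. Splitting the Fourier integral at $|\xi|=m$ gives $\|u\|_{L^2}\le C(m^{-s}[u]+m\|u\|_{L^1})$, and we take $m$ large. ∎

## 5. Proof of Theorem 1(b)

Let $X\in\mathcal U$. Proposition 3 with $n=1$ shows that $L$ is bounded on $\mathcal H$. With the $n$ for which $\Theta_n<1$, it shows that (F3) applies. Let $r,v_i,c_i$ be as in (F3).

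We start the chain from a point $y\in U'$ by putting $x_0=\pi_jy$ with probability $\beta_j(y)^2$. If $y$ has density $\psi$, then $x_n$ has density $L^nR\psi$, and (3) applies.

**Step 1: the physical measures.** Consider the two-sided stationary $r$-step chain with marginal $v_i$, and let $\mu_i$ be the law of the point $y_0$ in (4). It is an ergodic invariant measure of $f^r$, being a factor of an ergodic process. Let $B_i$ be its basin for the map $f^r$. This set is $f^r$-invariant and saturated by stable leaves. By (4) it contains $v_i$-almost every point of $K$, so it has positive volume.

Let $y$ have a probability density $\psi\in C_c^1(U')$. By (F3), the probability that $x_{rm}\in\bigcup B_i$ tends to $1$. By (3), this event is the same as $y\in\bigcup B_i$. So the $B_i$ cover almost all of $U'$, and hence almost every point attracted to $\Lambda$. In particular, no other measure on $\Lambda$ has an $f^r$-basin of positive volume.

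The measure $(X_t)_*\mu_i$ has $f^r$-basin $X_tB_i$, so it belongs to the finite set $\{\mu_j\}$. By continuity in $t$ it equals $\mu_i$. Thus $\mu_i$ is invariant and ergodic for the flow. Applying the definition of $B_i$ to $\int_0^{rT}\varphi\circ X_t\,dt$ gives $B_i\subset B(\mu_i)$. So the $\mu_i$, with repetitions removed, are exactly the physical measures on $\Lambda$.

**Step 2: convergence to equilibrium.** For continuous $\varphi$, let $|\varphi|_*$ be the supremum norm plus the Lipschitz constant with respect to $d^s$. Let $\psi\in C^1_c(U')$. Write $t=mrT+t'$ with $m=\lfloor t/(2rT)\rfloor$. Using (3), (F3) and (4) in turn,
$$\begin{aligned}\int(\varphi\circ X_t)\,\psi\,d\mathrm{Leb}&\approx\int_K(\varphi\circ X_{t'})\,L^{rm}R\psi\,dx\\ &\approx\sum_ic_i(R\psi)\int_K(\varphi\circ X_{t'})\,v_i\,dx\ \approx\ \sum_ic_i(R\psi)\,\mu_i(\varphi).\end{aligned}$$
The three errors are at most $C|\varphi|_*\|\psi\|_{C^1}$ times $e^{-ct'}$, $e^{-cm}$ and $e^{-ct'}$ respectively. Averaging in $t$ and using Step 1 identifies the limit. Summing now over distinct measures, we get
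$$\Big|\int(\varphi\circ X_t)\,\psi\,d\mathrm{Leb}-\sum_j\mu_j(\varphi)\int_{B(\mu_j)}\psi\,d\mathrm{Leb}\Big|\le Ce^{-ct}|\varphi|_*\|\psi\|_{C^1}. \tag{7}$$
This extends to all $\psi\in C^1_c(U)$, by first pushing $\psi\,\mathrm{Leb}$ forward under the $C^2$ diffeomorphism $f$.

**Step 3: mixing.** Fix $i$. The basins are disjoint and meet $U$ in sets of positive volume. So there is $\psi_0\in C_c^1(U)$ whose integral over $B(\mu_j)$ is $1$ for $j=i$ and $0$ otherwise.

Let $\|\varphi\|_{C^1},\|\psi\|_{C^1}\le1$. Then $|(\varphi\circ X_t)\psi|_*\le C$ for all $t\ge0$. Applying (7) at time $\tau$ to this observable and to $\psi_0$ gives
$$\int(\varphi\circ X_t)\,\psi\,d\mu_i=\int(\varphi\circ X_{t+\tau})\,(\psi\circ X_\tau)\,\psi_0\,d\mathrm{Leb}+O(e^{-c\tau}).$$
For some $b>0$, the density $(\psi\circ X_\tau)\psi_0$ has $C^1$ norm at most $Ce^{b\tau}$. A second application of (7) gives
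$$\int(\varphi\circ X_t)\,\psi\,d\mu_i=m(\tau)+O(e^{-c\tau}+e^{b\tau-ct}),$$
where $m(\tau)$ does not depend on $t$. Averaging over $t\in[0,\infty)$ and using ergodicity shows that $m(\tau)=\mu_i(\varphi)\mu_i(\psi)+O(e^{-c\tau})$. The choice $\tau=ct/(b+c)$ gives exponential mixing for $C^1$ observables.

**Step 4: Hölder observables.** Let $\|\varphi\|_\eta,\|\psi\|_\eta\le1$. Mollify both at scale $\epsilon$. For (2), also cut $\psi$ off within distance $\epsilon$ of $\partial U$. This changes the integrals by $O(\epsilon^\eta)$ and gives $C^1$ norms $O(\epsilon^{-1})$, uniformly in $\eta$. The left sides of (1) and (2) are therefore $O(\epsilon^\eta+\epsilon^{-2}e^{-ct})$. Take $\epsilon=e^{-ct/3}$. ∎

## 6. Proof of Theorem 1(a)

### 6.1 Measures satisfying the entropy formula

Let $\mu$ be a measure on $\Lambda$ that is ergodic for some $X_t$, $t>0$, and has positive entropy. It gives no mass to the equilibria. At the other points of $\Lambda$ we have $X\notin E^s$, since $|X|$ is bounded along backward orbits. By recurrence, the direction of $X$ has Lyapunov exponent $0$. So the exponents of $A_t$ are
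$$0\quad\text{and}\quad\lambda=\int\log J_t\,d\mu>0. \tag{8}$$
The exponents along $E^s$ are negative, so (F2) applies to $\mu$.

Let $\mathcal S$ be the set of ergodic measures of the flow on $\Lambda$ with $h_\mu(X_1)=\int\log J_1\,d\mu$.

**Lemma 4.** *For all but countably many $T$, every measure in $\mathcal S$ is ergodic for $X_T$.*

*Proof.* For a single ergodic measure this is standard, so it suffices to show that $\mathcal S$ is countable. If $\mu\in\mathcal S$, then by (F2) its basin contains almost every point of an arc transverse to $E^s\oplus\mathbb RX$. The basin is saturated by orbits and by stable leaves, so it has positive volume by Fubini's theorem. Distinct measures have disjoint basins. ∎

### 6.2 Outside $\mathcal U$, the unstable direction is constant along plaques

**Proposition 5.** *Let $X\in\mathcal B(U)\setminus\mathcal U$. Then there are $\mu\in\mathcal S$, a box $\pi:V\to D$, an open set $V'\subset V$ with $\mu(V')>0$, and a measurable line field $\ell$ on $D$, such that*
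$$D\pi\big(E^u(y)\big)=\ell(\pi y)\quad\text{for $\mu$-almost every }y\in V'. \tag{9}$$

*Proof.* We build the chain with three additional requirements.

- $\delta$ is so small that every ball of radius $2\delta$ centred in $\Lambda$ lies in some set $\{\beta_j>0\}$.
- $T$ is as in Lemma 4, and so large that $J>1$ on $\Lambda$.
- $s$ is so small that $\|A\|^{2s}<J^{1+2s}$ on $\Lambda$.

Since $X\notin\mathcal U$, we have $\Theta_n\ge1$ for every $n$.

**Step 1: a stationary process.** Let $\Omega$ be the compact space of sequences $\omega=(x_k,a_k,e_k)_{k\ge0}$, where $(x_k,a_k)$ is a path and the $e_k\subset\mathbb R^2$ are lines with $e_{k+1}=Dg_{a_k}(x_k)e_k$. Let $\sigma$ be the shift. Note that $\omega$ is determined by $\sigma\omega$ and $a_0$. Define a continuous function $\phi:\Omega\to[-\infty,\infty)$ by
$$\phi(\omega)=\log p_{a_0}(x_0)-(1+2s)\log|\det Dg_{a_0}(x_0)|+2s\log\|Dg_{a_0}(x_0)|e_0\| .$$

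For an invertible $2\times2$ matrix $G$ and a unit vector $\xi$ we have $|G^{\mathsf T}\xi|=|\det G|/\|G|e\|$, where $e=G^{-1}(\xi^\perp)$. Hence
$$\Theta_n=\sup_{\omega'\in\Omega}\ \sum_{\sigma^n\omega=\omega'}\exp\sum_{k<n}\phi(\sigma^k\omega).$$
Choose $\omega'$ for which this sum, call it $Z_n$, is at least $1/2$. Let $\nu_n$ be the probability measure on $\sigma^{-n}\omega'$ proportional to the summands.

For a probability measure $\nu$ on $\Omega$ put
$$\mathcal P(\nu)=H_\nu(a_0\mid\sigma\omega)+\int\phi\,d\nu .$$
The conditional entropy is the infimum of $-\int\log \varpi_{a_0}(\sigma\omega)\,d\nu$ over continuous positive probability vectors $(\varpi_a)$ on $\Omega$. So $\mathcal P$ is concave and upper semicontinuous. The chain rule for entropy gives $\sum_{k<n}\mathcal P(\sigma_*^k\nu_n)=\log Z_n$. Hence any limit point $\nu$ of $\frac1n\sum_{k<n}\sigma_*^k\nu_n$ is invariant and has $\mathcal P(\nu)\ge0$.

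Invariant events are determined by $\sigma\omega$, so $\mathcal P(\nu)$ is the average of $\mathcal P$ over the ergodic components. We may therefore take $\nu$ ergodic. Extend it to a two-sided stationary process $(x_k,a_k,e_k)_{k\in\mathbb Z}$, with expectation $\mathbb E$. Let $\mu$ be the law of the point $y_0$ in (4). It is invariant and ergodic for $f$.

**Step 2: a chain of equalities.** Put $\lambda=\int\log J\,d\mu$ and $\lambda'=\mathbb E\log\|A(y_0)|P_0^{-1}e_0\|$. By (5),
$$\int\phi\,d\nu=\mathbb E\log p_{a_0}(x_0)-(1+2s)\lambda+2s\lambda'.$$
Since $\mathcal P(\nu)\ge0$, the number $\mathbb E\log p_{a_0}(x_0)$ is finite, and
$$\begin{aligned}(1+2s)\lambda-2s\lambda'-\mathbb E\log p_{a_0}(x_0)&\le H(a_0\mid x_1,e_1,a_{>0})\\ &\overset{\rm(I)}\le H(a_0\mid x_1,a_{>0})\\ &\le H(a_0\mid a_{>0})\\ &\le h_\mu(f)+H(a_0\mid y_0,a_{<0})\\ &\overset{\rm(II)}\le h_\mu(f)-\mathbb E\log p_{a_0}(x_0).\end{aligned}$$
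The third line is the entropy of the process $(a_k)$. The fourth is the entropy of the joint process $(y_k,a_k)$, by the Abramov–Rokhlin formula. Inequality (II) is Gibbs' inequality. It applies because $(p_a(x_0))_a$ is a probability vector which, by (4), is determined by $(y_0,a_{-1})$.

Thus $h_\mu(f)\ge(1+2s)\lambda-2s\lambda'$, which is positive by the choice of $s$. So (8) applies, and $\lambda$ is the largest exponent of $A$. Birkhoff's theorem gives $\lambda'\le\lambda$, and (F2) gives $h_\mu(f)\le\lambda$. It follows that
$$h_\mu(f)=\lambda'=\lambda,$$
and that *every inequality in the chain is an equality*.

The measure $\frac1T\int_0^T(X_t)_*\mu\,dt$ is ergodic for the flow and has the same entropy and exponents as $\mu$. So it lies in $\mathcal S$. By the choice of $T$ it is ergodic for $f$, and therefore it equals $\mu$. Thus $\mu\in\mathcal S$.

**Step 3: the line $e_0$ depends only on $x_0$.** Since $\lambda'=\lambda$, Birkhoff's theorem shows that the line $P_0^{-1}e_0$ is contracted at rate $\lambda$ in backward time. Hence
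$$e_0=D\pi_{j_0}\big(E^u(y_0)\big)\quad\text{almost surely}. \tag{10}$$
In particular $e_0$ is a function of the *past* $(x_0,a_{<0})$. By (4), the past carries the same information as $(y_0,a_{<0})$.

Equality in (I), stationarity and the chain rule give, for every $n$,
$$H(a_{-n},\dots,a_{-1}\mid x_0,e_0,a_{\ge0})=H(a_{-n},\dots,a_{-1}\mid x_0,a_{\ge0}).$$
So, given the *future* $(x_0,a_{\ge0})$, the line $e_0$ is independent of the past, and hence of itself. Thus $e_0$ is also a function of the future.

Equality in (II) says that, for every $k$,
$$\mathbb P(a_k=a\mid y_0,a_{<k})=p_a(x_k). \tag{11}$$
So the past and the future are independent given $x_0$. Being a function of each, $e_0$ is a function of $x_0$, say $e_0=\ell(x_0)$.

Finally, let $V'$ be a ball of radius $\delta$ centred in $\operatorname{supp}\mu$. Choose $j$ with $\beta_j>0$ on the concentric ball of radius $2\delta$. By (11), $\mathbb P(j_0=j\mid y_0)=\mathbb E\big(\beta_j(fx_{-1})^2\mid y_0\big)$. By (4), this is positive when $y_0\in V'$. Hence (10) gives (9) for the box $V_j$. ∎

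### 6.3 A horseshoe with constant return times

**Proposition 6.** *If the conclusion of Proposition 5 holds, then $\Lambda$ contains infinitely many closed orbits with pairwise commensurable periods.*

*Proof.* Take $f=X_T$ ergodic for $\mu$. The flow preserves $\mu$ and permutes the unstable curves. By Fubini's theorem and (F2), almost every $y$ therefore has the following property:

> For almost every $(y',t)\in W^u(y)\times\mathbb R$ with $X_ty'\in V'$, the map $D\pi$ sends the tangent line of $X_tW^u(y)$ at $X_ty'$ to $\ell(\pi X_ty')$.

Choose a compact set $Q\subset V'$ of such points, as in (F2), with $\mu(Q)>0$ and with $E^u$ transverse to $E^s\oplus\mathbb RX$ on $Q$. Let $y_*$ be a point in the support of $\mu|_Q$.

Flowing the plaques through $\gamma(y_*)$ gives $C^1$ coordinates $(u,\tau,z)\in\mathbb R\times\mathbb R\times\mathbb R^{d-2}$, with $|u|,|\tau|,|z|<3\epsilon$, centred at $y_*$ and contained in $V'$. In these coordinates the flow is translation in $\tau$, the plaques are the sets on which $(u,\tau)$ is constant, and $\gamma(y_*)$ is the $u$-axis. We also use $(u,\tau)$ as coordinates on $D$.

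Let $Q'$ be a small neighbourhood of $y_*$ in $Q$, so that $\mu(Q')>0$. For $y\in Q'$ we have $|u(y)|<\epsilon/2$, and $\gamma(y)$ contains a graph through $y$,
$$\Gamma(y)=\{(u,\tau_y(u),z_y(u)):|u|\le\epsilon\},\qquad|\tau_y|,|z_y|<\epsilon/2 .$$
By the property above, $\ell$ has slope $\tau_y'(u)$ at almost every $(u,\tau)\in[-\epsilon,\epsilon]^2$. This also holds for $y_*$, and $\tau_{y_*}=0$. Hence *$\tau_y$ is constant for every $y\in Q'$*.

The conditional measures on unstable curves have no atoms. So we can choose $y_1,y_2\in Q'$ with different $u$-coordinates, each returning to $Q'$ infinitely often under $f$. Take large $n_i$ with $y_i'=f^{n_i}y_i\in Q'$. Then $f^{-n_i}\Gamma(y_i')$ is a short subarc of $\Gamma(y_i)$ through $y_i$. It lies over an interval $I_i$, and $I_1\cap I_2=\emptyset$. The map $f^{n_i}$ induces a homeomorphism $F_i:I_i\to[-\epsilon,\epsilon]$.

Put $\Sigma_u=\{(u,0,z):|z|\le\epsilon\}$ and $t_i=n_iT+\tau_{y_i}-\tau_{y_i'}$. Since $f^{n_i}$ contracts plaques strongly,
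$$X_{t_i}(\Sigma_u)\subset\Sigma_{F_i(u)}\qquad\text{for all }u\in I_i .$$

For each $m\ge1$, the map $F_1^{-m}F_2^{-m}$ of $[-\epsilon,\epsilon]$ has a fixed point $u_m$. These points are distinct, because their itineraries through $I_1$ and $I_2$ differ. The map $X_{m(t_1+t_2)}$ sends the closed disc $\Sigma_{u_m}$ into itself, so it has a fixed point there.

We obtain infinitely many periodic points on the compact transversal $\bigcup_{|u|\le\epsilon}\Sigma_u$, all with periods in $\mathbb Q\,(t_1+t_2)$. A closed orbit meets this transversal only finitely often, so they lie on infinitely many closed orbits. These orbits meet $U$, and so lie in $\Lambda$. ∎

### 6.4 Time changes

Propositions 5 and 6 prove the first assertion of Theorem 1(a). For the second, let $X\in\mathcal B(U)$. The closed orbits in $\Lambda$ are hyperbolic, because $E^s$ is contracted and area in $E^{cu}$ is expanded. So there are countably many of them.

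For smooth $\rho$ near $1$, the field $X/\rho$ lies in $\mathcal B(U)$ and has the same orbits as $X$. A closed orbit $\mathcal O$ acquires the period $\int_{\mathcal O}\rho\,dt$, where $dt$ is the time of $X$. For $\mathcal O\ne\mathcal O'$ and $q\in\mathbb Q$, the equation $\int_{\mathcal O}\rho\,dt=q\int_{\mathcal O'}\rho\,dt$ defines a proper closed subspace of $C^\infty(M)$. By Baire's theorem, a dense set of functions $\rho$ avoids all these subspaces. For such $\rho$ near $1$ no two periods are commensurable, so $X/\rho\in\mathcal U$.

In particular $\mathcal U$ is dense in $\mathcal B(U)$. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

Suppose that $X$ has a non-trivial, connected, bunched singular-hyperbolic attracting set, and choose a connected trapping region $U$ for it. For every nearby field, the attracting set in $U$ is a nested intersection of compact connected sets, so it is connected. It contains the continuation of the Lorenz-like equilibrium and its unstable manifold, so it is non-trivial. By Theorem 1, the intersection of $\mathcal U$ with a small open neighbourhood of $X$ is a nonempty open set with the required properties.

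It remains to exhibit one such $X$ on $M$. The classical Lorenz attractor in $\mathbb R^3$ is non-trivial, connected and singular-hyperbolic [Tu, MPP], and it is bunched [AM2, §5]. Take its product with $\dot z=-bz$ on $\mathbb R^{d-3}$. For large $b$ the new directions can be added to $E^s$, and (B) still holds. Place a trapping region in a chart of $M$, and extend the field to $M$ by a cutoff. ∎
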